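\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Normalized solutions from a compact convex set]{Normalized solutions of two coupled cubic Schr\"odinger equations on $\R^3$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartsch, Jeanjean and Soave proved that two focusing cubic Schr\"odinger equations on $\R^3$, coupled with strength $\beta>0$, have a positive solution with prescribed masses if $\beta<\beta_1$, and a positive ground state if $\beta>\beta_2$. We give a short proof of both theorems, with the same explicit thresholds and energy inequalities. The two mass constraints are absorbed into one nonsmooth norm. The solutions then come from a mountain pass point and a maximum point of the quartic part of the energy on a compact convex set. The argument also gives two positive solutions in an explicit range of the parameters.
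\end{abstract}

\maketitle

\section{Introduction}

Let $a_1,a_2,\mu_1,\mu_2,\beta$ be positive numbers. We look for $\lambda_1,\lambda_2\in\R$ and $u=(u_1,u_2)\in H:=H^1(\R^3,\R^2)$ such that
\begin{equation}\label{system}
\begin{cases}
-\Delta u_1-\lambda_1u_1=\mu_1u_1^3+\beta u_1u_2^2\\
-\Delta u_2-\lambda_2u_2=\mu_2u_2^3+\beta u_1^2u_2
\end{cases}
\quad\text{in }\R^3
\end{equation}
and
\begin{equation}\label{mass}
\int_{\R^3}u_1^2=a_1^2,\qquad \int_{\R^3}u_2^2=a_2^2 .
\end{equation}
Such \emph{normalized solutions} describe standing waves of a binary Bose--Einstein condensate in which the number of particles of each species is given and the frequencies are not. Write $|\cdot|_p$ for the $L^p$-norm, and put
\[
D(u):=|\nabla u_1|_2^2+|\nabla u_2|_2^2,\qquad
Q(u):=\int_{\R^3}\left(\mu_1u_1^4+2\beta u_1^2u_2^2+\mu_2u_2^4\right).
\]
Normalized solutions are the critical points of the \emph{energy} $J:=\frac12D-\frac14Q$ under the constraint \eqref{mass}. Two obstacles arise: $J$ has no lower bound on the constraint, and \eqref{mass} need not survive weak limits, even of radial functions.

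Bartsch, Jeanjean and Soave \cite{BJS} overcame these obstacles for small and for large $\beta$, and their results were extended to other powers in \cite{BJ}. Bartsch, Zhong and Zou \cite{BZZ} used global continuation to find ranges of $\beta$ that do not depend on the masses. Ground states for large $\beta$ were studied further by Mederski and Schino \cite{MSc}, Jeanjean, Zhang and Zhong \cite{JZZ}, and Mederski and Szulkin \cite{MSz}.

Our purpose is to give a simpler proof of the two main theorems of \cite{BJS}. Define $\beta_1,\beta_2>0$ by
\begin{gather}
\frac1{a_1^2(\mu_1+\beta_1)^2}+\frac1{a_2^2(\mu_2+\beta_1)^2}
=\max\left\{\frac1{a_1^2\mu_1^2},\frac1{a_2^2\mu_2^2}\right\},\label{beta1}\\
\frac{\mu_1a_1^4+2\beta_2a_1^2a_2^2+\mu_2a_2^4}{(a_1^2+a_2^2)^{3/2}}
=\max\{\mu_1a_1,\mu_2a_2\}.\label{beta2}
\end{gather}

\begin{theorem}[\cite{BJS}]\label{thm small}
If $0<\beta<\beta_1$, there is a solution $(\tilde\lambda_1,\tilde\lambda_2,\tilde u)$ of \eqref{system}--\eqref{mass} with $\tilde\lambda_1,\tilde\lambda_2<0$ and with $\tilde u_1,\tilde u_2$ positive and radial.
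\end{theorem}

The second theorem involves the Pohozaev set
\[
V:=\left\{u\in H:\ u\text{ satisfies \eqref{mass} and }D(u)=\tfrac34Q(u)\right\}.
\]

\begin{theorem}[\cite{BJS}]\label{thm large}
If $\beta>\beta_2$, there is a solution $(\bar\lambda_1,\bar\lambda_2,\bar u)$ of \eqref{system}--\eqref{mass} with $\bar\lambda_1,\bar\lambda_2<0$ and with $\bar u_1,\bar u_2$ positive and radial, which is a ground state:
\[
J(\bar u)=\inf_VJ=\inf\{J(u):\ u\in H\text{ solves \eqref{system}--\eqref{mass} for some }\lambda_1,\lambda_2\}.
\]
\end{theorem}

We also recover the comparison with the uncoupled equations. Let $w_0$ be the positive radial solution of $-\Delta w+w=w^3$ in $H^1(\R^3)$, and set
\[
C_1:=|w_0|_4^4=|\nabla w_0|_2^2+|w_0|_2^2,\qquad
\ell_i:=\frac{C_1^2}{32\mu_i^2a_i^2}.
\]
The number $\ell_i$ is the energy of the positive radial solution of $-\Delta w-\lambda w=\mu_iw^3$ with $|w|_2=a_i$.

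\begin{proposition}[\cite{BJS}]\label{prop levels}
The solutions constructed for Theorems \ref{thm small} and \ref{thm large} satisfy $J(\tilde u)>\max\{\ell_1,\ell_2\}$ and $J(\bar u)<\min\{\ell_1,\ell_2\}$.
\end{proposition}

The proofs use the norm on $H$ given by
\begin{equation}\label{norm}
\|u\|^2:=D(u)+\max\left\{\frac{|u_1|_2^2}{a_1^2},\frac{|u_2|_2^2}{a_2^2}\right\}.
\end{equation}
Its unit ball is the intersection of two ellipsoids, and has an edge exactly where the masses are in the ratio required by \eqref{mass}. We shall see that a nonnegative critical point of $Q$ on the ball lies on this edge unless one of its components vanishes. A rescaling then turns it into a normalized solution. The symmetric decreasing elements of the ball form a convex set which is compact in $L^4$, so critical points are found as easily as in finite dimensions.

\begin{remark}\label{rem main}
a) The threshold $\beta_1$ is the one in \cite{BJS}, and $\beta>\beta_2$ is the two-component case of the hypothesis of \cite[Theorem 1.5]{BJS}. Another threshold, given in \cite[Remark 4.5]{BJS}, is a sufficient condition for $\inf_VJ<\min\{\ell_1,\ell_2\}$. We obtain the conclusion of Theorem \ref{thm large} whenever this inequality holds; see Remark \ref{rem criterion}. The further results of \cite{BJS}, on more than two components and on instability, are not treated here.

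b) The gain is largest for Theorem \ref{thm small}. Its original proof combines a two-dimensional linking, a degree computation, Ghoussoub's minimax principle for the augmented functional of \cite{Jeanjean}, and an analysis of the resulting Palais--Smale sequence and its multipliers. The approach of \cite{BZZ} needs the fixed point index in cones and the asymptotics of global branches. The implicit function theorem needs the nondegeneracy of $w_0$ and reaches only an unspecified neighbourhood of $\beta=0$. We use none of these tools, and the only topology required is the intermediate value theorem. For Theorem \ref{thm large}, the nearest proof is the minimization on a Pohozaev manifold in \cite{MSc}. We maximize a continuous function on a compact set instead.

c) Several ideas are borrowed. That only the ratio of the masses matters is observed in \cite{BZZ}. Relaxing mass constraints to inequalities, which gives the multipliers a sign, is due to Bieganowski and Mederski \cite{BM} and, for systems, to \cite{MSc}. Optimizing a homogeneous quotient and then rescaling is classical \cite{Weinstein}. Ambrosetti and Colorado \cite{AC} used a mountain pass between the two semitrivial solutions when the frequencies are fixed. Cones of monotone functions serve as constraints in \cite{ST}. Lemma \ref{lem pass} is an elementary case of the mountain pass theorem on convex sets \cite{Szulkin}, proved with a variant of the projected gradient step \cite{Goldstein}. The Liouville argument in Lemma \ref{lem multipliers} is a radial case of \cite[Lemma A.2]{Ikoma}. The decoupling by Young's inequality in Lemma \ref{lem barrier} and the test pair in Lemma \ref{lem test} come from \cite{BJS}. What we add is the norm \eqref{norm} and the resulting reduction to a compact convex set.
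\end{remark}

In the last section we show that the same two critical points also cover ranges of $\beta$ found after \cite{BJS}. As in \cite{BZZ}, let
\[
\tau_0:=\inf_{\varphi\in H^1(\R^3)\setminus\{0\}}
\frac{|\nabla\varphi|_2^2}{\int_{\R^3}w_0^2\varphi^2},
\]
which is positive by the H\"older and Sobolev inequalities.

\begin{theorem}\label{thm further}
Label the components so that $\mu_1a_1\le\mu_2a_2$.
\begin{itemize}
\item[($i$)] If $0<\beta<\tau_0\mu_1$, the conclusion of Theorem \ref{thm small} holds, with $J(\tilde u)>\max\{\ell_1,\ell_2\}$.
\item[($ii$)] If $\beta>\tau_0\mu_2$, the conclusion of Theorem \ref{thm large} holds, with $J(\bar u)<\min\{\ell_1,\ell_2\}$.
\end{itemize}
In particular, if also $\mu_1>\mu_2$, then \eqref{system}--\eqref{mass} has a positive radial solution for every $\beta>0$, and at least two for $\tau_0\mu_2<\beta<\tau_0\mu_1$.
\end{theorem}

\begin{remark}
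Part ($ii$) is the cubic case of the main theorem of \cite{JZZ}. Existence for $\beta<\tau_0\min\{\mu_1,\mu_2\}$ and for $\beta>\tau_0\max\{\mu_1,\mu_2\}$ is due to \cite{BZZ}. That paper also includes the endpoint $\beta=\tau_0\min\{\mu_1,\mu_2\}$ for all masses, which we do not, and gives one solution in the intermediate range under a restriction on $a_1/a_2$. We are not aware of an earlier statement of ($i$) in full, or of the multiplicity assertion.
\end{remark}

\section{Preliminaries}

Apart from the Sobolev inequality, elliptic regularity and the strong maximum principle, we use four classical facts.
\begin{itemize}
\item[(F1)] The radial functions in $H^1(\R^3)$ embed compactly in $L^4(\R^3)$ \cite{Strauss}.
\item[(F2)] Let $\varphi^*$ be the symmetric decreasing rearrangement of $|\varphi|$. Then $|\varphi^*|_p=|\varphi|_p$ and $\int|\varphi\psi|\le\int\varphi^*\psi^*$, and $|\nabla\varphi^*|_2\le|\nabla\varphi|_2$ for $\varphi\in H^1(\R^3)$ \cite[Theorem 3.4 and Lemma 7.17]{LL}.
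\item[(F3)] The equation $-\Delta w+w=w^3$ has exactly one positive radial solution $w_0$ in $H^1(\R^3)$ \cite{Kwong}.
\item[(F4)] Every solution $u\in H$ of \eqref{system} satisfies $D(u)=\frac34Q(u)$.
\end{itemize}
The last fact is the Pohozaev identity. Indeed, $u\in H^2$, and testing \eqref{system} with $u$ and with a cut-off of $x\cdot\nabla u$ gives $D(u)-\Lambda=Q(u)$ and $D(u)-3\Lambda=\frac32Q(u)$, where $\Lambda=\sum_i\lambda_i|u_i|_2^2$.

For $u\in H$ put $u^*:=(u_1^*,u_2^*)$. By (F2), $\|u^*\|\le\|u\|$ and $Q(u^*)\ge Q(u)$. We work on the set
\[
K:=\{u\in H:\ \|u\|\le1,\ u=u^*\},
\]
always with the metric of $L^4(\R^3,\R^2)$, normed by $|u|_4^4=|u_1|_4^4+|u_2|_4^4$. The set $K$ is convex, closed and bounded in $H$, so it is compact in $L^4$ by (F1). The functional $Q$ is a continuous quartic form on $L^4$, and
\[
Q'(u)y=4\int_{\R^3}(f_1y_1+f_2y_2),\qquad f_i:=(\mu_iu_i^2+\beta u_j^2)u_i .
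\]
Here and below $\{i,j\}=\{1,2\}$. We call $u\in K$ a \emph{critical point}, and $Q(u)$ a \emph{critical value}, if
\[
Q'(u)(y-u)\le0\qquad\text{for all }y\in K.
\]
Finally, let $N_i(u):=D(u)+a_i^{-2}|u_i|_2^2$, so that $\|u\|^2=\max\{N_1(u),N_2(u)\}$.

\begin{lemma}\label{lem multipliers}
Let $u$ be a critical point with $q:=Q(u)>0$. There are $\theta_1,\theta_2\ge0$ with $\theta_1+\theta_2=1$ such that
\begin{equation}\label{EL}
-\Delta u_i+\frac{\theta_i}{a_i^2}u_i=\frac1q(\mu_iu_i^2+\beta u_j^2)u_i\quad\text{in }\R^3,\qquad i=1,2,
\end{equation}
and $N_i(u)=1$ whenever $\theta_i>0$. If $u_i\not\equiv0$, then $\theta_i>0$ and $u_i>0$.
\end{lemma}

\begin{proof}
Let $y\in H$ with $\|y\|\le1$. Since $f_i=f_i^*$ and $y^*\in K$, (F2) gives
\[
Q'(u)y\le Q'(u)y^*\le Q'(u)u .
\]
Thus $u$ maximizes the linear functional $Q'(u)$ on $\{y\in H:N_1(y)\le1,\ N_2(y)\le1\}$.

We apply the usual multiplier argument. Let $I:=\{i:N_i(u)=1\}$. The range of the linear map
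\[
H\ni h\mapsto\big(-Q'(u)h,\ (N_i'(u)h)_{i\in I}\big)\in\R^{1+|I|}
\]
misses the open negative orthant, since otherwise $u+\eps h$ would be a better competitor for small $\eps>0$. By separation, the range is orthogonal to a nonzero vector with nonnegative entries. Hence
\[
\theta_0Q'(u)=\theta_1N_1'(u)+\theta_2N_2'(u),
\]
where $\theta_0,\theta_1,\theta_2\ge0$ are not all zero and $\theta_i=0$ for $i\notin I$. Evaluating at $u$ gives $2q\theta_0=\theta_1+\theta_2$. We may therefore normalize $\theta_1+\theta_2=1$ and $\theta_0=1/(2q)$, which is \eqref{EL}. By elliptic regularity $u$ is smooth.

Suppose that $\theta_i=0$, and write $r=|x|$. Then $(ru_i)''=r\Delta u_i\le0$. Thus $ru_i$ is nonnegative and concave on $(0,\infty)$, hence nondecreasing. It also belongs to $L^2(0,\infty)$, so $u_i\equiv0$. Finally, if $u_i\not\equiv0$, then $u_i>0$ by the strong maximum principle.
\end{proof}

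Next we identify the critical points in $K_i:=\{u\in K:u_j\equiv0\}$. Set
\[
w_i(x):=\frac{w_0(x/a_i)}{\sqrt{a_iC_1}},\qquad z_1:=(w_1,0),\qquad z_2:=(0,w_2).
\]
A change of variables shows that $\|z_i\|=1$ and
\begin{equation}\label{qi}
q_i:=Q(z_i)=\frac{\mu_ia_i}{C_1},\qquad\text{so that}\qquad \ell_i=\frac1{32q_i^2}.
\end{equation}

\begin{lemma}\label{lem semitrivial}
The point $z_i$ is the unique nonzero critical point in $K_i$, and the unique maximizer of $Q$ on $K_i$. Moreover,
\begin{equation}\label{sobolev}
C_1|\varphi|_4^4\le a\left(|\nabla\varphi|_2^2+a^{-2}|\varphi|_2^2\right)^2
\qquad\text{for all }\varphi\in H^1(\R^3),\ a>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in K_i$ be a nonzero critical point and $q:=Q(u)$. Since $N_j(u)<N_i(u)\le1$, Lemma \ref{lem multipliers} holds with $\theta_j=0$, $\theta_i=1$ and $N_i(u)=1$. Then $a_i\sqrt{\mu_i/q}\;u_i(a_ix)$ is a positive radial solution of $-\Delta w+w=w^3$. By (F3), $u$ is a positive multiple of $z_i$, and $\|u\|=1$ gives $u=z_i$.

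Now let $u$ be any maximizer of $Q$ on the compact convex set $K_i$. Then $u\ne0$, and $Q'(u)(y-u)\le0$ for all $y\in K_i$. This extends to all $y\in K$, because $f_j=0$ and replacing $y_j$ by $0$ maps $K$ into $K_i$. So $u$ is a critical point, and $u=z_i$.

If $|\nabla\varphi|_2^2+a_1^{-2}|\varphi|_2^2=1$, then $(\varphi^*,0)\in K_1$, whence $\mu_1|\varphi|_4^4\le q_1$. By homogeneity this is \eqref{sobolev} for $a=a_1$, and $a_1>0$ was arbitrary.
\end{proof}

\begin{proposition}\label{prop reduction}
If $q\notin\{0,q_1,q_2\}$ is a critical value, then \eqref{system}--\eqref{mass} has a solution with $\lambda_1,\lambda_2<0$, with positive radial components, and with energy $1/(32q^2)$.
\end{proposition}

\begin{proof}
Let $u$ be a critical point with $Q(u)=q$. By Lemma \ref{lem semitrivial}, neither component vanishes identically. Lemma \ref{lem multipliers} then gives $u_i>0$, $\theta_i>0$ and $N_i(u)=1$ for $i=1,2$. Therefore
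\[
\frac{|u_1|_2^2}{a_1^2}=\frac{|u_2|_2^2}{a_2^2}=1-D(u)=:m>0 .
\]
Put $s:=m/q$ and $v(x):=sq^{-1/2}u(sx)$. By \eqref{EL}, $v$ solves \eqref{system} with $\lambda_i=-s^2\theta_i/a_i^2<0$, and
\[
|v_i|_2^2=\frac{|u_i|_2^2}{sq}=a_i^2,\qquad D(v)=\frac sq(1-m),\qquad Q(v)=\frac sq .
\]
Now (F4) gives $m=1/4$ and $J(v)=\frac18Q(v)=1/(32q^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm small}}

We look for a positive critical value below $q_1$ and $q_2$. Let
\[
\Gamma:=\{\gamma\in C([0,1],K):\ \gamma(0)=z_1,\ \gamma(1)=z_2\},\qquad
c:=\sup_{\gamma\in\Gamma}\ \min_{[0,1]}\,Q\circ\gamma .
\]
The segment from $z_1$ to $z_2$ lies in $K\setminus\{0\}$, so $c>0$.

\begin{lemma}\label{lem pass}
For every $\beta>0$, the number $c$ is a critical value.
\end{lemma}

\begin{proof}
Since $Q''$ is bounded on $K$, Taylor's formula gives $L>0$ such that
\[
\Phi(u,y):=Q'(u)(y-u)-L|y-u|_4^2\ \le\ Q(y)-Q(u)-|y-u|_4^2
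\qquad\text{for all }u,y\in K.
\]
The function $\Phi$ is continuous, and it is strictly concave in $y$ because $L^4$ is strictly convex. So $\Phi(u,\cdot)$ has a unique maximizer $Tu\in K$. The map $T:K\to K$ has closed graph, hence is continuous. From $\Phi(u,Tu)\ge\Phi(u,u)=0$ we obtain
\begin{equation}\label{ascent}
Q(u)+|Tu-u|_4^2\le Q(Tu).
\end{equation}

The fixed points of $T$ are exactly the critical points. Indeed, if $u$ is critical, then $\Phi(u,\cdot)\le0$ on $K$, so $Tu=u$. Conversely, if $Tu=u$, then $t^{-1}\Phi(u,u+t(y-u))\le0$ for $y\in K$ and $0<t\le1$, and we let $t\to0$. In particular $T$ fixes $z_1$ and $z_2$, so $T\circ\gamma\in\Gamma$ for every $\gamma\in\Gamma$.

Choose $\gamma_n\in\Gamma$ along which $Q\ge c-1/n$. Since $T\circ\gamma_n\in\Gamma$, some point $u^n$ of $\gamma_n$ satisfies $Q(Tu^n)\le c$. By \eqref{ascent},
\[
c-\frac1n\le Q(u^n)\le Q(u^n)+|Tu^n-u^n|_4^2\le c .
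\]
A subsequence of $(u^n)$ converges to some $u\in K$, and then $Q(u)=c$ and $Tu=u$.
\end{proof}

\begin{lemma}\label{lem barrier}
Let $b_i:=(\mu_i+\beta)a_i$ and $\kappa:=(b_1^{-2}+b_2^{-2})^{-1/2}$. Then $c\le\kappa/C_1$.
\end{lemma}

\begin{proof}
Put $t_i:=\kappa^2/b_i^2$, so that $t_1+t_2=1$, and $P_i(u):=(\mu_i+\beta)|u_i|_4^4$. Young's inequality gives $Q\le P_1+P_2$. Along any $\gamma\in\Gamma$ the continuous function $P_1/t_1-P_2/t_2$ changes sign. Hence $\gamma$ contains a point $u$ with
\[
P_i(u)=t_iP\quad(i=1,2),\qquad\text{where }P:=P_1(u)+P_2(u)\ge Q(u).
\]
Apply \eqref{sobolev} to $u_i$ with $a=a_i/\sqrt{t_i}$, and multiply by $\mu_i+\beta$. Since $b_i/\sqrt{t_i}=\kappa/t_i$, taking square roots gives
\[
t_i\sqrt{C_1P/\kappa}\ \le\ |\nabla u_i|_2^2+t_i\frac{|u_i|_2^2}{a_i^2},\qquad i=1,2 .
\]
The right-hand sides add up to at most $\|u\|^2\le1$. Therefore $Q(u)\le P\le\kappa/C_1$.
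\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm small}]
By \eqref{beta1}, the assumption $\beta<\beta_1$ means that $\kappa<\min\{\mu_1a_1,\mu_2a_2\}$. By the two lemmas, $c$ is a critical value with $0<c<\min\{q_1,q_2\}$, and Proposition \ref{prop reduction} provides the solution $\tilde u$. By \eqref{qi}, its energy $1/(32c^2)$ exceeds $\ell_1$ and $\ell_2$, which is the first half of Proposition \ref{prop levels}.
\end{proof}

\section{Proof of Theorem \ref{thm large}}

This time we use $M:=\max_KQ$, which is a critical value because $K$ is compact and convex. By rearrangement and homogeneity,
\begin{equation}\label{best}
Q(u)\le M\|u\|^4\qquad\text{for all }u\in H .
\end{equation}

\begin{lemma}\label{lem test}
If $\beta>\beta_2$, then $M>\max\{q_1,q_2\}$.
\end{lemma}

\begin{proof}
Let $A:=(a_1^2+a_2^2)^{1/2}$ and $u_i(x):=a_iw_0(x/A)$. Then
\[
\|u\|^2=A^3C_1,\qquad Q(u)=\left(\mu_1a_1^4+2\beta a_1^2a_2^2+\mu_2a_2^4\right)A^3C_1 .
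\]
By \eqref{best} and \eqref{beta2}, $M\ge Q(u)/\|u\|^4>\max\{\mu_1a_1,\mu_2a_2\}/C_1$.
\end{proof}

\begin{lemma}\label{lem lower}
For every $\beta>0$ and every $u\in V$ we have $J(u)\ge1/(32M^2)$.
\end{lemma}

\begin{proof}
Write $D(u)=3s^2$ with $s>0$, so that $Q(u)=4s^2$ and $J(u)=s^2/2$. By \eqref{mass}, the pair $v(x):=u(x/s)$ satisfies
\[
\|v\|^2=sD(u)+s^3=4s^3,\qquad Q(v)=s^3Q(u)=4s^5 .
\]
Inequality \eqref{best} for $v$ reads $s\ge1/(4M)$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm large}]
By Lemma \ref{lem test} and Proposition \ref{prop reduction}, there is a positive radial solution $\bar u$ with $\bar\lambda_1,\bar\lambda_2<0$ and
\[
J(\bar u)=\frac1{32M^2}<\min\{\ell_1,\ell_2\}.
\]
This completes the proof of Proposition \ref{prop levels}. By (F4), every solution of \eqref{system}--\eqref{mass}, including $\bar u$, lies in $V$. Lemma \ref{lem lower} shows that $\bar u$ minimizes $J$ on $V$, and hence also among all solutions.
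\end{proof}

\begin{remark}\label{rem criterion}
The assumption $\beta>\beta_2$ served only to ensure $M>\max\{q_1,q_2\}$. By Lemma \ref{lem lower} and \eqref{qi}, this inequality also holds whenever $\inf_VJ<\min\{\ell_1,\ell_2\}$.
\end{remark}

\section{Further ranges of the coupling}

We turn to Theorem \ref{thm further}, where $q_1\le q_2$. By the two preceding sections, it suffices to prove $c<q_1$ in case ($i$) and $M>q_2$ in case ($ii$). Rescaling the definition of $\tau_0$ gives
\begin{equation}\label{tau}
\sup_{\varphi\in H^1(\R^3)\setminus\{0\}}
\frac{\int_{\R^3}w_i^2\varphi^2}{|\nabla\varphi|_2^2}=\frac{q_i}{\tau_0\mu_i}.
\end{equation}

\begin{lemma}\label{lem local}
If $\beta<\tau_0\mu_1$, then $z_1$ is a strict local maximizer of $Q$ on $K$.
\end{lemma}

\begin{proof}
For $u\in K$ put $\delta:=|\nabla u_2|_2^2$ and $g:=\mu_2u_2^2+2\beta(u_1^2-w_1^2)$. Since $N_1(u)\le1$, \eqref{sobolev} gives $\mu_1|u_1|_4^4\le q_1(1-\delta)^2$. Let $u\to z_1$ in $K$. The last inequality forces $\delta\to0$. As $K$ is bounded in $L^2$, we also have $u\to z_1$ in $L^3$, so $|g|_{3/2}\to0$. By \eqref{tau} and the H\"older and Sobolev inequalities,
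\begin{align*}
Q(u)&=\mu_1|u_1|_4^4+2\beta\int_{\R^3}w_1^2u_2^2+\int_{\R^3}gu_2^2\\
&\le q_1(1-\delta)^2+\frac{2\beta q_1}{\tau_0\mu_1}\,\delta+C|g|_{3/2}\,\delta
=q_1-2q_1\delta\left(1-\frac{\beta}{\tau_0\mu_1}+o(1)\right).
\end{align*}
Thus $Q(u)<q_1$ if $u$ is close to $z_1$ and $\delta>0$. If $\delta=0$, then $u\in K_1$, and $Q(u)<q_1$ for $u\ne z_1$ by Lemma \ref{lem semitrivial}.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm further}]
($i$) For small $\rho>0$, every path in $\Gamma$ meets the compact set $\{u\in K:|u-z_1|_4=\rho\}$. On this set $\max Q<q_1$ by Lemma \ref{lem local}. Hence $c<q_1$.

($ii$) By \eqref{tau} there is $\varphi\in H^1(\R^3)$ with $\beta\int_{\R^3}w_2^2\varphi^2>q_2|\nabla\varphi|_2^2$. Let $u:=(\eps\varphi,w_2)$. For small $\eps>0$ the maximum in \eqref{norm} is attained by the second entry, so $\|u\|^2=1+\eps^2|\nabla\varphi|_2^2$. Consequently
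\[
Q(u)-q_2\|u\|^4=2\eps^2\left(\beta\int_{\R^3}w_2^2\varphi^2-q_2|\nabla\varphi|_2^2\right)+O(\eps^4)>0
\]
for small $\eps$, and \eqref{best} gives $M>q_2$.

If $\mu_1>\mu_2$, the ranges in ($i$) and ($ii$) cover $(0,\infty)$. On their intersection the two solutions are distinct, because their energies are.
\end{proof}

\end{document}
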